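\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\gG}{\mathfrak G}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sph}{\mathbb S}
\newcommand{\N}{\mathbb N}
\newcommand{\Asm}{\mathbf{Asm}}
\newcommand{\Sp}{\mathbf{Sp}_{\geq 0}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}
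\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\init}{\varnothing}
\newcommand{\bs}{\smallsetminus}
\newcommand{\qt}{/\!\!/}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}

\begin{document}

\title{Assemblers model all connective spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zakharevich's localization theorem expresses the cofiber on $K$-theory of a morphism of assemblers through a simplicial assembler. We show that an ordinary assembler always suffices, by constructing a functorial geometric realization for simplicial assemblers. We deduce that $K$-theory is an equivalence from the homotopy theory of assemblers to that of connective spectra. We also give a sharp criterion for localization at a sieve, and we split the dimension filtration on the $K$-theory of Euclidean polytopes.
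\end{abstract}

\maketitle

\section{Introduction}

Polytopes, varieties and definable sets can all be cut into pieces and put back together. Zakharevich \cite{Z} introduced \emph{assemblers} to treat these situations uniformly, and attached to each assembler $\C$ a connective spectrum $K(\C)$ whose $\pi_0$ is the corresponding scissors congruence group. Her structural results are a d\'evissage theorem and two localization theorems. The first localization theorem \cite[Theorem C]{Z} applies to every morphism, but its cofiber is a simplicial assembler. The second \cite[Theorem D]{Z} produces an ordinary assembler, but applies only to the inclusion of a sieve with complements. We show that neither restriction is needed.

\begin{maintheorem}[Localization]\label{thm:cone}
For every morphism of assemblers $g\colon\D\to\C$ there is an assembler $\Cone(g)$, functorial in $g$ and containing $\C$ as a sieve, such that
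\[K(\D)\to K(\C)\to K(\Cone(g))\]
is a cofiber sequence.
\end{maintheorem}

This is a special case of the following theorem, which is proved in Section~\ref{sec:real}. A \emph{semisimplicial assembler} is a functor $X\colon\Dinj^\op\to\Asm$, where $\Dinj\subset\Delta$ is the subcategory of injections. We write $c\Asm$ for the category of \emph{closed} assemblers (those with all pullbacks) and pullback-preserving morphisms.

\begin{maintheorem}[Realization]\label{thm:real}
There is a functor $X\mapsto\|X\|$ from semisimplicial assemblers to assemblers, a natural inclusion of $X_0$ as a sieve in $\|X\|$, and a natural equivalence
\[K(\|X\|)\simeq\hocolim_{[n]\in\Dinj^\op}K(X_n)\]
under $K(X_0)$. The functor restricts to $\Fun(\Dinj^\op,c\Asm)\to c\Asm$.
\end{maintheorem}

Thus simplicial assemblers have no more $K$-theory than ordinary ones. It is natural to ask how much that is. In \cite[Section 3]{Z} the spectra $\Sigma^\infty_+BG$ are realized by assemblers, and all suspension spectra by simplicial assemblers. Corti\~nas and Li \cite{CL} compute further families in the parallel setting of ample groupoids. Our main result gives the complete answer, for maps and higher homotopies as well as for objects.

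\begin{maintheorem}\label{thm:model}
Let $w$ be the class of morphisms which induce equivalences on $K$-theory. Then $K$ induces an equivalence of $\infty$-categories
\[\Asm[w^{-1}]\simeq\Sp\]
onto connective spectra. The same is true for $c\Asm$ and for the category $s\Asm$ of simplicial assemblers. In particular, every connective spectrum is the $K$-theory of a closed assembler.
\end{maintheorem}

This is the analog of Thomason's theorem for symmetric monoidal categories \cite{Th} (see also \cite{Man}). There are results of the same kind for multicategories \cite{JY}, Waldhausen categories \cite{CC} and stable $\infty$-categories \cite{RSW}. Theorem~\ref{thm:model} does not follow from these, because the axioms of an assembler are rigid: they force $K(\C)$ to be the $K$-theory of a symmetric monoidal \emph{groupoid} \cite[Theorem 4.1]{KLMMS}. So Theorem~\ref{thm:model} also shows that every connective spectrum is the $K$-theory of a symmetric monoidal groupoid.

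The proof of Theorem~\ref{thm:real} needs a precise form of localization at a sieve. Let $\D$ be a sieve in $\C$. Let $\Q$ be the full subcategory on the initial object $\init$ and the objects outside $\D$. Give $\Q$ any assembler structure for which the projection $\C\to\Q$, sending $\D$ to $\init$, is a morphism of assemblers. A \emph{cover} is a finite disjoint covering family of noninitial objects. A cover in $\Q$ is \emph{liftable} if it comes from a cover in $\C$ by deleting the members in $\D$.

\begin{maintheorem}\label{thm:sieve}
The following are equivalent.
\begin{enumerate}
\item Every cover in $\Q$ becomes liftable after composition with suitable liftable covers of its members.
\item $K(\D/A)\to K(\C/A)\to K(\Q/A)$ is a cofiber sequence for all $A\notin\D$.
\item $K_0(\D/A)\to K_0(\C/A)\to K_0(\Q/A)$ is exact for all $A\notin\D$.
\end{enumerate}
When they hold, $K(\D)\to K(\C)\to K(\Q)$ is a cofiber sequence.
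\end{maintheorem}

The proof of \cite[Theorem D]{Z} derives (1) from the existence of complements, and derives the cofiber sequence from (1) using pullbacks. What is new here is the converse and the absence of any hypothesis on $\C$. Excision for ample groupoids is proved in \cite{CL}.

The same tools determine the differentials in the spectral sequence of \cite[Theorem E]{Z}. Let $\gG_n$ be the assembler of Euclidean polytopes of dimension at most $n$. Let $\G_n$ be the classical assembler of $n$-dimensional polytopes, in which lower-dimensional overlaps are ignored.

\begin{maintheorem}\label{thm:poly}
For $n\geq1$ the map $K(\gG_{n-1})\to K(\gG_n)$ has a retraction. Hence
\[K(\gG_n)\simeq\bigvee_{q=0}^nK(\G_q),\]
and the spectral sequence of the dimension filtration collapses at $E^1$.
\end{maintheorem}

On $\pi_0$ this splitting is due to Goodwillie \cite{Go}.

Section~\ref{sec:defs} fixes definitions and proves three comparison lemmas. Section~\ref{sec:sieve} proves Theorem~\ref{thm:sieve}. Section~\ref{sec:cons} deduces Theorems~\ref{thm:cone} and~\ref{thm:model} from Theorem~\ref{thm:real}, and Section~\ref{sec:poly} proves Theorem~\ref{thm:poly}. The construction of $\|X\|$ is left to Section~\ref{sec:real}, which depends only on Sections~\ref{sec:defs} and~\ref{sec:sieve}.

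\section{Assemblers and covering categories}\label{sec:defs}

\subsection{Assemblers}

We follow \cite[Section 2]{Z}. An \emph{assembler} is a small Grothendieck site with the following properties.
\begin{itemize}
\item[(I)] There is an initial object $\init$, assumed unique, and the empty family covers it.
\item[(R)] Any two finite disjoint covering families of an object have a common refinement of the same kind.
\item[(M)] Every morphism is monic.
\end{itemize}
Two morphisms with the same codomain are \emph{disjoint} if their pullback is $\init$. Only $\init$ maps to $\init$, so this says that they cannot be completed to a commutative square with noninitial vertex. A \emph{morphism of assemblers} is a functor preserving $\init$, covering families and disjointness.

The assembler $*=\{\init\}$ is a zero object of $\Asm$ and of $c\Asm$. In both, the coproduct $\bigvee$ is the disjoint union with the initial objects identified. A \emph{sieve} in a category is a full subcategory containing every object which maps to one of its objects. Sieves in an assembler are assumed to contain $\init$. Sieves and slices carry the induced topology.

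\subsection{The $K$-theory of a covering category}

$K$-theory sees only the covers of an assembler, and it is convenient to isolate them. The next definition is an unpointed form of the categories with covering families of \cite{BGMMZ}; compare also the weak assemblers of \cite{Le}.

\begin{definition}
A \emph{covering category} is a small category with a class of finite families $\{A_i\to A\}$, called \emph{covers}, which contains each $\{\id_A\}$ and is closed under reindexing and composition. We call both the morphisms and their domains the \emph{members} of the cover. A \emph{refinement} of a cover is its composite with covers of its members.

A covering category is \emph{strict} if all morphisms are monic, no two distinct members of a cover can be completed to a commutative square, and any two covers of an object have a common refinement.

A \emph{morphism} $C\to C'$ is a functor defined on the complement of a sieve $N\subseteq C$ which takes each cover, with its members in $N$ deleted, to a cover. It is \emph{total} if $N$ is empty.
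\end{definition}

Let $\W(C)$ be the category whose objects are finite sequences of objects of $C$. A morphism $(A_i)_{i\in I}\to(B_j)_{j\in J}$ is a function $f\colon I\to J$ together with a cover $\{A_i\to B_j\}_{i\in f^{-1}(j)}$ for each $j$. Concatenation makes $\W(C)$ symmetric monoidal, and $K(C)$ is the connective spectrum obtained by group completing the $E_\infty$-space $|\W(C)|$ \cite{Se}. The functor $K$ preserves coproducts and directed unions, because $C\mapsto|\W(C)|$ does so as a functor to $E_\infty$-spaces.

An assembler $\C$ gives two covering categories. The first, $\C^\circ$, consists of the noninitial objects and the covers. It is strict, and $K(\C^\circ)$ is the spectrum $K(\C)$ of \cite{Z}. The second, $\C^+$, consists of all objects and all finite disjoint covering families. Morphisms of assemblers induce total morphisms on $\C^+$. Deleting $\init$ is a natural morphism $\C^+\to\C^\circ$. It is an equivalence on $K$-theory, since on $\W$ it is right adjoint to the inclusion.

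If $C$ is strict, then morphisms in $\W(C)$ are monic, and any two with a common codomain can be completed to a commutative square. Both facts are immediate from the definition; compare \cite[Proposition 2.11]{Z}.

\subsection{Comparison lemmas}

The first lemma combines \cite[Theorem B and Lemma 7.13]{Z}.

\begin{lemma}\label{lem:dev}
Let $C$ be strict, and let $C'$ be a covering category consisting of a subcategory of $C$ and some of the covers of $C$. Suppose that
\begin{itemize}
\item[(a)] every object of $C$ has a cover with members in $C'$, and
\item[(b)] every cover in $C$ all of whose objects lie in $C'$ becomes a cover in $C'$ after composition with suitable $C'$-covers of its members.
\end{itemize}
Then $K(C')\to K(C)$ is an equivalence.
\end{lemma}

\begin{proof}
For $Q\in\W(C)$ the comma category $\W(C')/Q$ is a preorder, and it is nonempty by (a). Complete two of its objects $P_1\to Q\leftarrow P_2$ to a square in $\W(C)$ with vertex $R$. By (a) we may take $R$ in $\W(C')$. Applying (b) twice, we may assume that $R\to P_1$ and $R\to P_2$ lie in $\W(C')$. So the preorder is cofiltered, hence contractible, and Quillen's Theorem A \cite{Q} applies.
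\end{proof}

Condition (b) is automatic when $C'$ is full and has the induced covers.

We regard a set $U$ as a covering category with only identity morphisms and identity covers. Then $K(U)\simeq\bigvee_U\Sph$ by the Barratt--Priddy--Quillen theorem.

\begin{lemma}\label{lem:atoms}
Let $U$ be a set of objects in a covering category $C$ which is a preorder. Suppose that each object has, up to reindexing, exactly one cover with members in $U$, and that this cover has no repeated member. Then $K(U)\to K(C)$ is an equivalence.
\end{lemma}

\begin{proof}
Each comma category $\W(U)/Q$ is nonempty and has exactly one morphism between any two objects. Apply Theorem A.
\end{proof}

\begin{lemma}\label{lem:recog}
Let $j\mapsto C_j$ be a small diagram of covering categories with a cocone to $C$, all morphisms being total. Let $s$ range over the simplices of the nerve of $\W(C)$ whose last vertex has a single component. Suppose that for each $s$ the category $L(s)$ of pairs $(j,\text{ lift of $s$ to }\W(C_j))$ is contractible. Then $\hocolim_jK(C_j)\to K(C)$ is an equivalence.
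\end{lemma}

\begin{proof}
Put $Y_p=\coprod_{j_0\to\dots\to j_p}C_{j_0}$, so that $\hocolim_jK(C_j)\simeq\hocolim_pK(Y_p)$. Geometric realization of $E_\infty$-spaces is computed on underlying spaces and commutes with group completion. It therefore suffices to show that for each $q$ the simplicial set $[p]\mapsto N_q\W(Y_p)$ has contractible fibers over the set $N_q\W(C)$. A $q$-simplex breaks up into simplices $s_a$, one for each component $a$ of its last vertex. The fiber over it is the product of the nerves of the $L(s_a)$.
\end{proof}

Let $F\colon C\to J$ be any functor from a covering category to a small category. The comma category $F/j$ is a covering category, whose covers are those of $C$.

\begin{corollary}\label{cor:descent}
The map $\hocolim_{j\in J}K(F/j)\to K(C)$ is an equivalence.
\end{corollary}

\begin{proof}
If $s$ has last vertex $(B)$, then $L(s)$ is the undercategory $F(B)/J$.
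\end{proof}

When $J$ is a group this is a form of the homotopy orbit theorem of \cite{BGMMZ}.

\section{Localization at a sieve}\label{sec:sieve}

Let $D$ be a sieve in a covering category $C$. Write $C\qt D$ for the full subcategory of objects outside $D$, whose covers are obtained from those of $C$ by deleting the members in $D$. It is strict if $C$ is, and there is a projection $C\to C\qt D$. We write $C_A$ for the slice over $A$.

\begin{proposition}\label{prop:loc}
If $C$ is strict, then $K(D)\to K(C)\to K(C\qt D)$ is a cofiber sequence.
\end{proposition}

\begin{proof}
Discarding the morphisms which belong to no cover changes none of the three categories $\W$. So assume that every morphism belongs to a cover. Apply Corollary~\ref{cor:descent} to the inclusions of $D$, $C$ and $C\qt D$ into $C$. This writes our sequence as the homotopy colimit over $A\in C$ of the sequences
\[K(D_A)\to K(C_A)\to K(C_A\qt D_A).\]
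We may therefore assume that $C$ is a preorder with an object $A$ such that every object is a member of a cover of $A$.

Call an object \emph{null} if the empty family covers it. The covers $U$ of $A$ without null members are directed under refinement. Let $C_U$ be the full subcategory of objects admitting a cover with members in $U$, with the induced covers, and let $D_U=D\cap C_U$. Then $D$, $C$ and $C\qt D$ are the directed unions of the $D_U$, $C_U$ and $C_U\qt D_U$. So it suffices to treat a single $U$.

An object $B$ of $C_U$ has only one cover $U_B$ with members in $U$. Indeed, take two such covers $V,V'$ and a common refinement. A member $u$ of $V$ is not null, so some member of the refinement maps both to $u$ and to a member $u'$ of $V'$. As $U$ is a cover, $u=u'$. Thus $V=V'$ by symmetry.

If $B\in D$, then $U_B\subseteq U\cap D$. If $B\notin D$, then $U_B\bs D$ is the only cover of $B$ in $C_U\qt D_U$ with members in $U$. To see this, lift such a cover to $C_U$ and refine each member $B'\in D$ by $U_{B'}$; the result must be $U_B$. By Lemma~\ref{lem:atoms} the sequence for $U$ is equivalent to
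\[K(U\cap D)\to K(U)\to K(U\bs D),\]
which is a split cofiber sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
The covering categories $\C^\circ\qt\D^\circ$ and $\Q^\circ$ have the same underlying category, and the covers of the first are the liftable covers. Condition (1) is condition (b) of Lemma~\ref{lem:dev} for this pair, and it passes to slices. With Proposition~\ref{prop:loc} this shows that (1) implies both (2) and the final assertion. Clearly (2) implies (3).

Assume (3), and let $\{B_i\to A\}$ be a cover in $\Q$. The slice $E=(\C^\circ\qt\D^\circ)_A$ is a strict covering category and a preorder. By Proposition~\ref{prop:loc} and (3), $K_0(E)$ injects into $K_0(\Q/A)$. Hence $[A]=\sum[B_i]$ in $K_0(E)$. Write $P\sim P'$ if some object of $\W(E)$ maps to both $P$ and $P'$. By strictness this holds exactly when $P$ and $P'$ lie in the same component. Condition (1) for our cover says that $(A)\sim(B_i)_i$. So it remains to show that the monoid $\pi_0\W(E)$ is cancellative.

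Suppose that $Z$ maps to both $P\sqcup(y)$ and $P'\sqcup(y)$. Let $Z_1$ and $Z_2$ be the sets of components of $Z$ sent to $y$ by the two morphisms. They are covers of $y$; let $R$ be a common refinement. Distinct members of a cover have no common lower bound. So a member of $R$ which lies over $z\in Z_1\cap Z_2$ in one refinement does so in the other. The remaining members of $R$ show that $Z_1\bs Z_2\sim Z_2\bs Z_1$. Therefore $P\sim Z\bs Z_1\sim Z\bs Z_2\sim P'$.
\end{proof}

\begin{example}
In the quotient $\C\bs\D$ of \cite[Definition 2.9]{Z}, a family covers if it can be completed to a covering family of $\C$ by objects of $\D$. If infinite completions are allowed, then complements do not imply (1). Let $\C$ be the poset of empty, one-element and cofinite subsets of $\N$, where a family covers its union. The sieve $\D$ of sets with at most one element has complements, and $K_0(\C\bs\D)=0$. But the function which is $1$ on cofinite sets and $0$ on $\D$ is additive, so $K_0(\D)\to K_0(\C)$ is not surjective. For this reason we rely on Theorem~\ref{thm:sieve} rather than on \cite[Theorem D]{Z}.
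\end{example}

\section{Consequences of the realization theorem}\label{sec:cons}

In this section we assume Theorem~\ref{thm:real}. We realize a simplicial assembler $\C_\bullet$ by forgetting its degeneracies. This does not change the homotopy colimit \cite[Lemma 6.5.3.7]{HTT}, so $K(\|\C_\bullet\|)$ is naturally equivalent to $K(\C_\bullet)=\hocolim_nK(\C_n)$. In particular, for a constant simplicial assembler the inclusion $\C\to\|\C\|$ lies in $w$.

\subsection{Cofibers}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $X_0=\C$, $X_1=\D$ and $X_n=*$ for $n\geq2$. Let the two face maps $X_1\to X_0$ be $g$ and the zero morphism. The homotopy colimit of $K(X)$ is the homotopy coequalizer of $K(g)$ and $0$, which is the cofiber of $K(g)$. Put $\Cone(g)=\|X\|$.
\end{proof}

For a morphism $g$ of simplicial assemblers, the cofiber is modeled in the same way by $\Cone(\|g\|)$. Realizing the simplicial replacement of any small diagram of assemblers gives an assembler that models its homotopy colimit.

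\subsection{Connective spectra}

We probe an assembler by finite test objects. The use of trees for this purpose comes from the theory of dendroidal sets, which model connective spectra by \cite{BN}.

Let $P(n)$ be the poset of subsets of $\{1,\dots,n\}$; its \emph{leaves} are the singletons. For a chain $I_\bullet=(I_0\to\dots\to I_q)$ of maps between sets of the form $\{1,\dots,k\}$, with $|I_q|=1$, let $\tau(I_\bullet)$ be the poset $\{\init\}\sqcup\coprod_kI_k$. Here $\init$ is least and each element lies below its images. The \emph{leaves} of this tree are the elements of $I_0$.

In either kind of poset, let $\ell(x)$ be the set of leaves below $x$, and declare that $\{x_\alpha\leq x\}$ is covering if $\bigcup\ell(x_\alpha)=\ell(x)$. This defines a closed assembler. Let $\T$ be the full subcategory of $\Asm$ on all the $P(n)$ and $\tau(I_\bullet)$. When treating closed assemblers, we take $\T$ and all Hom-sets in $c\Asm$ instead; the arguments below are the same in both cases.

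\begin{lemma}\label{lem:trees}
For every assembler $\C$, the map $\hocolim_{t\in\T/\C}K(t)\to K(\C)$ is an equivalence.
\end{lemma}

\begin{proof}
We claim that morphisms $\tau(I_\bullet)\to\C$ correspond naturally to $q$-simplices of the nerve of $\W(\C^+)$ whose chain of index sets is $I_\bullet$.

A morphism takes the children of each element to a finite disjoint covering family, so it gives such a simplex. Conversely, a simplex defines a functor on $\tau(I_\bullet)$. The leaves below any element go to a covering family, so the functor preserves covering families. Two incomparable elements lie below distinct children of their join, so it preserves disjointness. It also preserves pullbacks, since any two elements are comparable or disjoint and morphisms in $\C$ are monic.

Now apply Lemma~\ref{lem:recog} to the diagram $t\mapsto t^+$ over $\C^+$. If $s$ corresponds to $\tau\to\C$, then $L(s)$ is the category of factorizations $\tau\to t\to\C$ with $t\in\T$. This has an initial object.
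\end{proof}

Let $\PSh(\T)$ be the $\infty$-category of presheaves of spaces on $\T$, and let $\Psi\colon\PSh(\T)\to\Sp$ be the colimit-preserving extension of $K|_\T$.

\begin{lemma}\label{lem:dense}
The right adjoint of $\Psi$ is fully faithful.
\end{lemma}

\begin{proof}
A morphism $t\to P(m)$ must send each $x$ to the union of the images of the leaves in $\ell(x)$. These images can be any pairwise disjoint subsets of $\{1,\dots,m\}$. Hence the full subcategory on the $P(n)$ is Segal's category $\Gamma$, the opposite of the category of finite pointed sets. Moreover $\Gamma$ is reflective in $\T$, with unit $\ell\colon t\to P(n)$, where $n$ is the number of leaves of $t$. Call the reflection $r$. By Lemma~\ref{lem:atoms}, $K(t)$ is the wedge of one sphere for each leaf, so $K(\ell)$ is an equivalence.

The right adjoint of $\Psi$ sends $E$ to $\Map(K(-),E)$. By the previous paragraph it is the composite of
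\[\Phi\colon\Sp\to\PSh(\Gamma),\qquad\Phi(E)(n)=\Map(K(P(n)),E),\]
with the fully faithful functor $r^*$. Each $\Phi(E)$ satisfies the Segal condition, and $\Phi(E)(1)=\Omega^\infty E$. So $\Phi$ is a product-preserving lift of $\Omega^\infty$ to $E_\infty$-spaces. Since $\Sp$ is additive, such a lift is unique \cite[Section 2]{GGN}. Thus $\Phi$ is the usual identification of connective spectra with grouplike $E_\infty$-spaces, which is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\mathbf M$ be the ordinary category of simplicial presheaves on $\T$. Its localization at the objectwise weak equivalences is $\PSh(\T)$ \cite[Proposition 1.3.4.25]{HA}. By Lemma~\ref{lem:dense} and \cite[Proposition 5.2.7.12]{HTT}, the composite $\mathbf M\to\Sp$, which we again call $\Psi$, exhibits $\Sp$ as the localization of $\mathbf M$ at the maps that it inverts.

For $F\in\mathbf M$ define a simplicial assembler $B(F)$ by the bar construction
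\[B(F)_p=\bigvee_{t_0\to\dots\to t_p}\ \bigvee_{F_p(t_p)}t_0 .\]
The same formula, with $t_0$ replaced by the presheaf it represents, is the standard resolution of $F$. Since $K$ preserves coproducts and $\Psi$ preserves colimits, $K(B(F))\simeq\Psi(F)$ naturally in $F$. Put $R(F)=\|B(F)\|$. This is a closed assembler, and $KR\simeq\Psi$.

For an assembler $\C$, let $\Lambda\C=\Hom(-,\C)\in\mathbf M$. Then $B(\Lambda\C)$ is the simplicial replacement of the diagram in Lemma~\ref{lem:trees}. So its augmentation to $\C$ gives a natural zigzag
\begin{equation}\label{eq:zigzag}
R(\Lambda\C)\to\|\C\|\leftarrow\C
\end{equation}
of morphisms in $w$.

Let $L\colon\Asm\to\Asm[w^{-1}]$ be the localization, and write $K\simeq\bar KL$. As $KR\simeq\Psi$, there is a functor $\bar R\colon\Sp\to\Asm[w^{-1}]$ with $\bar R\Psi\simeq LR$, and it satisfies $\bar K\bar R\simeq\id$. By \eqref{eq:zigzag} we have $\Psi\Lambda\simeq KR\Lambda\simeq K$ and
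\[L\simeq LR\Lambda\simeq\bar R\Psi\Lambda\simeq\bar R\bar KL.\]
Hence $\bar R\bar K\simeq\id$. This proves the theorem for $\Asm$ and for $c\Asm$.

For $s\Asm$, use $B$ in place of $R$ and apply $\Lambda$ levelwise. The augmentation $B(\Lambda\C_\bullet)\to\C_\bullet$ is the diagonal of the augmentations $B(\Lambda\C_m)\to\C_m$. It therefore lies in $w$, and it replaces \eqref{eq:zigzag}.
\end{proof}

\section{Classical scissors congruence}\label{sec:poly}

We recall the setting of \cite[Section 5.2]{Z}. A \emph{polytope} is a finite union of relatively open simplices in $\mathbb R^\infty$. The objects of $\gG_n$ are the polytopes of dimension at most $n$. A morphism $P\to Q$ is an isometric embedding of affine hulls carrying $P$ into $Q$, and the covers are the finite partitions. By Lemma~\ref{lem:dev} applied to a point, $K(\gG_0)\simeq\Sph\simeq K(\G_0)$.

The cofiber of $K(\gG_{n-1})\to K(\gG_n)$ is $K(\G_n)$ \cite[Proposition 5.5]{Z}. This also follows from Proposition~\ref{prop:loc} and Lemma~\ref{lem:dev}, which identify both spectra with the $K$-theory of $n$-simplices and their dissections into $n$-simplices. We need one further input, due to Malkiewich \cite[Theorem 1.6]{Mal}: for $n\geq1$ the homotopy groups of $K(\G_n)$ are rational vector spaces.

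The next lemma weights faces by solid angles, a device also used in \cite{Go}.

\begin{lemma}\label{lem:density}
The map $K(\gG_{n-1})\to K(\gG_n)$ is injective on rational homotopy groups.
\end{lemma}

\begin{proof}
Let $m$ be $n-1$ or $n$. By Lemma~\ref{lem:dev} we may restrict $\gG_m$ to polytopes whose affine hull has dimension at most $n$. Taking affine hulls is then a functor to the category $J$ of affine subspaces of dimension at most $n$ and isometric embeddings. By Corollary~\ref{cor:descent},
\[K(\gG_m)\simeq\hocolim_{U\in J}K(C_m(U)),\]
where $C_m(U)$ is the poset of nonempty polytopes of dimension at most $m$ in $U$.

This poset is the directed union, over finite sets $T$ of its pairwise disjoint elements, of the posets of nonempty unions of members of $T$. By Lemma~\ref{lem:atoms}, the real homology of $K(C_m(U))$ is therefore concentrated in degree $0$. There it is the space $F_m(U)$ of real linear combinations of indicator functions of elements of $C_m(U)$. (Compare \cite[Theorem 1.10]{Mal}.) So the real homology of $K(\gG_m)$ is $H_*(J;F_m)$, and it suffices to find a natural retraction $F_n\to F_{n-1}$.

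Let $f\in F_n(U)$. If $\dim U<n$, put $\bar f=0$. If $\dim U=n$, let $\bar f(x)$ be the average of $f$ over a sufficiently small ball centered at $x$. Choose a finite simplicial complex containing the support of $f$, such that $f$ is constant on its open simplices. Then $\bar f$ is also constant on the open simplices, vanishes off the complex, and equals $f$ on the open $n$-simplices. Hence $f-\bar f\in F_{n-1}(U)$. Moreover $\bar f=0$ for $f\in F_{n-1}(U)$. It follows that $f\mapsto f-\bar f$ is a retraction, and that it is natural for isometric embeddings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $Y_n$ be the cofiber of $\Sph=K(\gG_0)\to K(\gG_n)$. It is an iterated extension of the $K(\G_q)$ with $1\leq q\leq n$, so it is rational.

The Euler characteristic, which is $(-1)^d$ on an open $d$-simplex, is additive on covers. It thus extends the unit $\Sph\to H\mathbb Z$ over $K(\gG_n)$. Consequently the boundary map $Y_n\to\Sigma\Sph$ lifts to $\Sigma\tau_{\geq1}\Sph$. This spectrum has finite homotopy groups, so every map to it from a rational spectrum is null, as one sees from its Postnikov tower. Hence there is a retraction $K(\gG_n)\to\Sph$.

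By Lemma~\ref{lem:density}, the map of rational spectra $Y_{n-1}\to Y_n$ is injective on homotopy groups, so it too has a retraction. The two retractions give a map $K(\gG_n)\to\Sph\vee Y_{n-1}$ whose restriction to $K(\gG_{n-1})$ is an equivalence.
\end{proof}

\section{Proof of Theorem~\ref{thm:real}}\label{sec:real}

We first explain how to glue a family of assemblers over a base. We then construct a base which behaves like an interval, in that the inclusion of either endpoint is an equivalence on $K$-theory. It adapts the Eilenberg swindle behind Karoubi's cone and suspension \cite{Ka}. The realization is built from powers of this interval.

\subsection{Assemblers over a base}

\begin{definition}
A \emph{base} is a small category $\bE$ with a functor $w\mapsto|w|$ to nonempty sets and injections, such that the following hold for every object $w$.
\begin{itemize}
\item Taking images is a fully faithful functor from $\bE/w$ to the poset of subsets of $|w|$. We call these images the \emph{pieces} of $w$.
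\item A nonempty intersection of two pieces is a piece, and the complement of a piece is a finite disjoint union of pieces.
\end{itemize}
A \emph{point} of $w$ is an ultrafilter $\xi$ of the Boolean algebra generated by the pieces. A \emph{neighborhood} of $\xi$ is a morphism $v\to w$ whose image lies in $\xi$.
\end{definition}

All morphisms in a base are monic, and a finite product of bases is a base. We identify a piece with a morphism $v\to w$ representing it. Points of $v$ then correspond to points of $w$ having $v$ as a neighborhood. A \emph{partition} always means a finite partition into pieces.

A \emph{coefficient system} is a functor $B\colon\bE^\op\to\Asm$ with the following property: for each point $\xi$, the restriction maps between all sufficiently small neighborhoods of $\xi$ are isomorphisms. We call their common value the \emph{stalk} $B_\xi$. Objects $x$ and morphisms $f$ over any neighborhood have \emph{germs} $x_\xi$ and $f_\xi$ in $B_\xi$.

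\begin{definition}
The category $\int B$ has an initial object $\init$, and objects $(w,x)$ with $x\in B(w)$ noninitial. We read $(w,\init)$ as $\init$. A morphism $(v,y)\to(w,x)$ is a pair $(\lambda,f)$ with $\lambda\colon v\to w$ and $f\colon y\to\lambda^*x$. Composition is given by $(\lambda,f)(\mu,h)=(\lambda\mu,\mu^*(f)h)$.

A family $\{(\lambda_k,f_k)\}$ with codomain $(w,x)$ is \emph{covering} if for every point $\xi$ of $w$ the germs $(f_k)_\xi$, for those $k$ such that $\lambda_k$ is a neighborhood of $\xi$, form a covering family of $x_\xi$. Every family with codomain $\init$ is covering.
\end{definition}

Restriction functors preserve disjointness. This gives the following criterion.
\begin{quote}
$(*)$\quad Two morphisms $(\lambda_1,f_1)$ and $(\lambda_2,f_2)$ are disjoint if and only if either the pieces $\lambda_1,\lambda_2$ are disjoint, or $f_1,f_2$ become disjoint over their intersection.
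\end{quote}

Given a partition $\{\mu_i\}$ of $w$ and a cover $\{f_{ij}\}_j$ of each $\mu_i^*x$, the family $\{(\mu_i,f_{ij})\}$ is disjoint and covering. We call such covers \emph{basic}. We call them \emph{horizontal} if each $\mu_i^*x$ is covered by its identity, or by the empty family when it is initial.

\begin{lemma}\label{lem:basic}
Every cover in $\int B$ becomes basic after composition with horizontal covers of its members.
\end{lemma}

\begin{proof}
Let $\{(\lambda_k,f_k)\}$ be a cover of $(w,x)$. Call a piece $\mu\colon v\to w$ \emph{good} if
\begin{itemize}
\item for each $k$ it is contained in $\lambda_k$ or disjoint from $\lambda_k$, and
\item the restrictions to $v$ of the $f_k$ with $\mu\subseteq\lambda_k$ form a covering family of $\mu^*x$.
\end{itemize}
A piece contained in a good piece is good. Every point has a good neighborhood, by the definitions of stalks and covering families. The space of ultrafilters is compact, so $w$ has a partition into good pieces. Over each of them the restricted $f_k$ are disjoint, by $(*)$. The pieces of this partition contained in $\lambda_k$ give the required horizontal cover of the $k$-th member.
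\end{proof}

\begin{proposition}\label{prop:total}
$\int B$ is an assembler, functorially in $B$. The construction takes coefficient systems with values in $c\Asm$, and their morphisms, to $c\Asm$.
\end{proposition}

\begin{proof}
A family is covering if and only if the sieve it generates is. For a sieve $S$ on $(w,x)$, let $S_\xi$ consist of $\init\to x_\xi$ and the germs at $\xi$ of members of $S$. This is a sieve on $x_\xi$, because any factorization in $B_\xi$ can be represented over a small neighborhood. For the same reason,
\[\big((\lambda,f)^*S\big)_\xi=f_\xi^*(S_\xi)\]
whenever $\lambda$ is a neighborhood of $\xi$. A sieve $S$ is covering exactly when all the $S_\xi$ are. So each axiom for a Grothendieck topology follows from the same axiom in the stalks.

Axiom (I) holds by definition. Axiom (M) holds because morphisms in $\bE$ and in each $B(w)$ are monic. For (R), Lemma~\ref{lem:basic} lets us assume that both covers are basic. Pass to a common refinement of the two partitions, and then apply (R) in $B(v)$ over each piece $v$.

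A morphism of coefficient systems induces morphisms of stalks, so it preserves covering families. It preserves disjointness by $(*)$. In the closed case, the pullback of $(\lambda_1,f_1)$ and $(\lambda_2,f_2)$ is $\init$ if the pieces are disjoint. Otherwise it is the pullback of the restrictions of $f_1$ and $f_2$ over the intersection. Morphisms of coefficient systems in $c\Asm$ preserve these pullbacks.
\end{proof}

Let $Z$ be a sieve in $\bE$. Let $B_Z$ agree with $B$ on $Z$ and be $*$ elsewhere. Let $B^Z$ be $*$ on $Z$ and agree with $B$ elsewhere. These are coefficient systems, with evident morphisms $B_Z\to B\to B^Z$.

\begin{lemma}\label{lem:exact}
$K(\int B_Z)\to K(\int B)\to K(\int B^Z)$ is a cofiber sequence.
\end{lemma}

\begin{proof}
The first assembler is a sieve in the second, and the third is the complementary full subcategory. Every basic cover of $(w,x)$ in $\int B^Z$, and in particular every horizontal one, is liftable: add the member $(v,\mu^*x)$ for each piece $\mu\colon v\to w$ of the partition with $v\in Z$ and $\mu^*x\neq\init$. So Lemma~\ref{lem:basic} gives condition (1) of Theorem~\ref{thm:sieve}.
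\end{proof}

If $L\subseteq\bE$ is a difference of two sieves and $\A$ is an assembler, we write $L\otimes\A$ for $\int B$, where $B$ is constant with value $\A$ on $L$ and is $*$ elsewhere.

\subsection{The interval}

Fix a countably infinite set $\Omega$ and a bijection $\Omega\times\N\cong\Omega$.

\begin{definition}
The category $\bI$ has objects $\zero$, $\one$ and the nonempty subsets $S\subseteq\Omega$. The morphisms $S\to S'$ are the injections, and $\Hom(\zero,S)=\Hom(\one,S)=S$. There are no other morphisms apart from identities. Put $|\zero|=\{0\}$, $|\one|=\{1\}$ and $|S|=S\times\{0,1\}$.
\end{definition}

The pieces of $S$ are the singletons and the nonempty sets $S'\times\{0,1\}$ with $S'\subseteq S$. So $\bI$ is a base. Both $\{\zero\}$ and $\{\one\}$ are sieves, and exchanging them is an automorphism of $\bI$.

\begin{lemma}\label{lem:swindle}
Let $L'$ be a difference of two sieves in a base $\bE'$, and let $e\in\{\zero,\one\}$. Put $L=(\bI\bs\{e\})\times L'$. Then $K(L\otimes\A)\simeq*$ for every assembler $\A$.
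\end{lemma}

\begin{proof}
By symmetry we may take $e=\one$. Fix $\omega\in\Omega$, and put $u(S)=S$ and $u(\zero)=\{\omega\}$. Then $\sigma(a)=u(a)\times\N$ is an endofunctor of $\bI\bs\{\one\}$. Extend it to $(L\otimes\A)^\circ$ by $\sigma(a,w',x)=(\sigma a,w',x)$.

We check that $\sigma$ preserves covers. Two pieces $a_1,a_2\neq\one$ of $a$ meet if and only if $\sigma a_1$ and $\sigma a_2$ meet, and their intersection is never $\one$. So $\sigma$ preserves disjointness, by $(*)$. Given a cover of $(a,w',x)$, choose a partition of $(a,w')$ into good pieces as in Lemma~\ref{lem:basic}. After refining, it is the product of partitions $\{a_i\}$ of $a$ and $\{w'_j\}$ of $w'$. The $\sigma a_i$ with $a_i\neq\one$ partition $\sigma a$, and the pieces $(\sigma a_i,w'_j)$ are good for the image family. So the image family is covering.

There are natural morphisms $a\to\sigma a$, given by the inclusion at $0\in\N$, and $\sigma a\to\sigma a$, given by the shift of $\N$. If $a=S$, their images partition $\sigma a$. If $a=\zero$, they miss only a piece $\one\to\sigma a$, over which the coefficient is $*$. Hence every object $y$ of $(L\otimes\A)^\circ$ has a natural horizontal cover $\{y\to\sigma y,\ \sigma y\to\sigma y\}$. These covers form a monoidal natural transformation $\id\sqcup\W(\sigma)\Rightarrow\W(\sigma)$. On the homotopy groups of $K(L\otimes\A)$ we get $\id+\sigma_*=\sigma_*$, so these groups vanish.
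\end{proof}

Let $D^n\subseteq\bI^{n+1}$ be the sieve of tuples with at least one entry $\one$. It plays the role of the $n$-simplex $\{t\in[0,1]^{n+1}:\max t_i=1\}$. Its \emph{vertices} are the tuples with one entry $\one$ and all others $\zero$. For a vertex $v$ we have $\{v\}\otimes\A=\A$.

\begin{lemma}\label{lem:simplex}
The inclusion $\A\to D^n\otimes\A$ of any vertex is an equivalence on $K$-theory.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $(\one,\zero,\dots,\zero)$, and we may assume $n\geq1$. Consider the sieves $Z_k=\{\one\}\times\bI^k\times\{\zero\}^{n-k}$ for $0\leq k\leq n$. The first of them is the vertex, and
\begin{align*}
Z_k\bs Z_{k-1}&=\{\one\}\times\bI^{k-1}\times(\bI\bs\{\zero\})\times\{\zero\}^{n-k},\\
D^n\bs Z_n&=(\bI\bs\{\one\})\times D^{n-1}.
\end{align*}
By Lemmas~\ref{lem:exact} and~\ref{lem:swindle}, each inclusion in $Z_0\subseteq\dots\subseteq Z_n\subseteq D^n$ induces an equivalence on $K(-\otimes\A)$.
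\end{proof}

\subsection{The realization}

A \emph{word} of degree $n$ is an object $w\in D^n$ with no entry $\zero$. Given a word $v$ of degree $m$ and $\alpha\colon[m]\to[n]$ in $\Dinj$, let $\alpha_!v\in D^n$ have the entries of $v$ in the positions $\alpha(0),\dots,\alpha(m)$ and $\zero$ elsewhere. Every object of $D^n$ has this form for a unique pair $(\alpha,v)$.

Let $\bE$ be the category of words, in which a morphism $v\to w$ is a pair $(\alpha,\lambda)$ with $\lambda\colon\alpha_!v\to w$ in $\bI^{n+1}$. Composition is given by $(\beta,\mu)(\alpha,\lambda)=(\beta\alpha,\mu\circ\beta_!\lambda)$. Then $\bE/w\cong\bI^{n+1}/w$, so $\bE$ is a base with $|w|=\prod|w_i|$. Remembering only $\alpha$ is a functor $\rho\colon\bE\to\Dinj$.

The degree of the neighborhoods of a point can only drop as they shrink, and $\rho$ sends morphisms between words of equal degree to identities. So $X\rho$ is a coefficient system for every semisimplicial assembler $X$.

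\begin{definition}
The \emph{realization} of $X$ is $\|X\|=\int X\rho$.
\end{definition}

By Proposition~\ref{prop:total} this is a functor, and it restricts to $c\Asm$. It visibly preserves coproducts. The only word of degree $0$ is $(\one)$, and the objects over it form a sieve isomorphic to $X_0$.

\begin{example}
Here is how the construction glues along edges. Let $x\in X_1$ and $s\in\Omega$. Since $\Omega$ is partitioned into $\{s\}$ and a copy of itself, the class of $((\{s\},\one),x)$ in $K_0$ is zero. Splitting $\{s\}$ into its pieces $\zero$ and $\one$ gives $[d_0x]+[((\one,\one),x)]=0$. The word $(\one,\{s\})$ gives the same relation for $d_1x$. Hence $[d_0x]=[d_1x]$.
\end{example}

Write $G(X)=K(\|X\|)$. Let $\Delta^n$ be the semisimplicial set represented by $[n]$. Let $\Delta^n\wedge\A$ be the semisimplicial assembler which in degree $m$ is the coproduct of copies of $\A$ indexed by the injections $[m]\to[n]$.

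\begin{lemma}\label{lem:rep}
Every map $\Delta^m\to\Delta^n$ induces an equivalence $G(\Delta^m\wedge\A)\to G(\Delta^n\wedge\A)$.
\end{lemma}

\begin{proof}
A noninitial object of $\|\Delta^n\wedge\A\|$ is a triple $(w,\beta,x)$, where $w$ is a word of some degree $k$, $\beta\colon[k]\to[n]$ is an injection, and $x\in\A^\circ$. Sending it to $(\beta_!w,x)$ is an isomorphism of categories $\|\Delta^n\wedge\A\|\cong D^n\otimes\A$. This matches pieces, points and germs, so it is an isomorphism of assemblers. Lemma~\ref{lem:simplex} now gives the case $m=0$, and the general case follows by two-out-of-three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
It remains to construct the natural equivalence. Filter $\bE$ by the sieves of words of degree at most $m$. This gives a natural exhaustive filtration of $G(X)$. By Lemma~\ref{lem:exact} its $m$-th cofiber is
\[G_m(X_m):=K(L_m\otimes X_m),\]
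where $L_m$ is the class of words of degree exactly $m$. This is a functor of the assembler $X_m$ alone.

Consider the bar resolution of $X$. It is the simplicial object in semisimplicial assemblers given by
\[R_pX=\bigvee_{[n_0]\to\dots\to[n_p]}\Delta^{n_0}\wedge X_{n_p},\]
where the strings lie in $\Dinj$, with its natural augmentation to $X$. In semisimplicial degree $m$ it is the augmented simplicial assembler
\[[p]\mapsto\bigvee_{[m]\to[n_0]\to\dots\to[n_p]}X_{n_p}\ \longrightarrow\ X_m.\]
This has an extra degeneracy, given by inserting $\id_{[m]}$. Any functor, and in particular $G_m$, therefore takes it to a homotopy colimit diagram \cite[Lemma 6.1.3.16]{HTT}. By induction on the filtration and passage to the colimit, we obtain a natural equivalence
\[\hocolim_pG(R_pX)\xrightarrow{\ \simeq\ }G(X).\]

Adjoining a last vertex is a functor $[n]\mapsto[n+1]$ on $\Dinj$. It gives maps $\Delta^n\to\Delta^{n+1}\leftarrow\Delta^0$ which are natural in $[n]$. From these we get a natural zigzag of simplicial objects
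\[R_pX\ \longrightarrow\bigvee_{[n_0]\to\dots\to[n_p]}\Delta^{n_0+1}\wedge X_{n_p}\ \longleftarrow\bigvee_{[n_0]\to\dots\to[n_p]}\Delta^0\wedge X_{n_p}.\]
Since $G$ preserves coproducts, Lemma~\ref{lem:rep} shows that it takes both maps to equivalences. On the right-hand term $G$ gives $\bigvee K(X_{n_p})$, the simplicial replacement of the diagram $K(X)$. Combining these equivalences yields a natural equivalence
\[\eta_X\colon G(X)\xrightarrow{\ \simeq\ }\hocolim_{[n]\in\Dinj^\op}K(X_n).\]

Finally we make $\eta$ compatible with $X_0$. For $X=\Delta^0\wedge\A$ both sides are canonically $K(\A)$, so $\eta$ restricts to a natural automorphism $\varepsilon$ of the functor $K$. Compose $\eta_X$ with the map induced by $\varepsilon^{-1}$ on the homotopy colimit. The resulting natural equivalence is the identity for $X=\Delta^0\wedge\A$. By naturality for $\Delta^0\wedge X_0\to X$, it is an equivalence under $K(X_0)$.
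\end{proof}

\end{document}
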